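\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\setlist{itemsep=2pt,topsep=3pt,parsep=1pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\f}{\mathfrak{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the persistence asymptotics for additive functionals of one-dimensional Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

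\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\zeta_t=\int_0^t f(X_s)\,\dd s$, where $X$ is a recurrent Markov process whose excursions from $0$ have constant sign and $f$ preserves signs. Berger, B\'ethencourt and Tardif found the sharp asymptotics of the probability that $\zeta$ stays below a fixed level up to a large time, in both the positive recurrent and the null recurrent case. To do so they developed a Wiener--Hopf theory for a bivariate L\'evy process. We give a short proof of both theorems which needs only the classical one-dimensional theory. An exponential change of measure removes the second coordinate, and a convolution identity produces the renewal function. The persistence exponent is then the limit of a single integral, whose integrand is dominated by $\e^{-t}$.\\[3pt]
\textit{MSC2020 classification:} 60G51; 60J55; 60J25.
\end{abstract}

\section{Introduction}

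A persistence problem asks how likely a process is to stay below a level for a long time. For random walks and L\'evy processes, fluctuation theory gives the answer: the probability decays with exponent $\rho\in(0,1)$ exactly when Spitzer's condition holds with parameter $\rho$, see \cite[Ch.~VI]{Ber}. The problem is harder for an integrated process, which is not Markovian.

\subsection{The persistence problem for additive functionals}

Let $X$ be a real Markov process started from $0$. For a function $f$ and a level $z>0$, set
\[
\zeta_t=\int_0^t f(X_s)\,\dd s,\qquad T_z=\inf\{t>0:\zeta_t\ge z\}.
\]
Berger, B\'ethencourt and Tardif \cite{BBT} showed under general assumptions that $\bbP(T_z>t)$ is asymptotically the product of a renewal function of $z$ and a regularly varying function of $t$ of index $-\beta\rho$. Here $\beta$ is the growth exponent of the local time of $X$ at $0$, and $\rho$ is a positivity parameter. Our purpose is to give a simpler proof of this result.

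\subsection{Earlier work and contribution of this paper}

\paragraph*{Random walks and Markov chains.}
The idea of observing $\zeta$ at the zeros of $X$ goes back to Sinai's work \cite{Sin} on the integrated simple random walk. It leads to a bivariate walk, made of the lengths and the areas of the excursions. Vysotsky \cite{Vys} obtained sharp asymptotics along these lines. Factorization identities for such walks appear in \cite{GS,Sin}, and more recently in \cite{BCP}. For symmetric birth and death chains and odd $f$, Berger and B\'ethencourt \cite{BB} have an elementary argument, which gives the probability up to constant factors. See \cite{AS} for a survey.

\paragraph*{Continuous time.}
Isozaki \cite{Iso} used a bivariate Wiener--Hopf factorization to treat odd powers of Brownian motion. For homogeneous $f$, sharp asymptotics were proved by Isozaki and Kotani \cite{IK} for Brownian motion and by Profeta \cite{Pro} for skew Bessel processes. The theorems of \cite{BBT} require neither symmetry nor exact scaling. We know of no other proof at that level of generality.

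\paragraph*{Contribution of this paper.}
We prove the two persistence theorems of \cite{BBT}, under the same assumptions, without any bivariate fluctuation theory. No result of \cite{BBT} is used. The outside inputs are the textbook facts stated in Section~\ref{sec:prelim}. Section~\ref{sec:compare} says which ideas are borrowed and which steps disappear.

\section{Main results}

\subsection{Assumptions and notation}

We work in the setting of \cite{BBT}. The process $X$ is a conservative c\`adl\`ag strong Markov process with values in a subset of $\mathbb R$. It starts from $0$, and this point is regular for itself and recurrent.

\begin{assumption}\label{A1}
The function $f$ is measurable and locally bounded away from $0$, with $f(0)=0$ and $xf(x)\ge0$ for all $x$. Almost surely, the integral defining $\zeta_t$ converges for every $t$.
\end{assumption}

\begin{assumption}\label{A2}
The process $X$ takes both signs, but each of its excursions away from $0$ has constant sign.
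\end{assumption}

These two assumptions are in force throughout. Let $L$ be the local time of $X$ at $0$, $\tau$ its right-continuous inverse, $\nn$ the It\^o excursion measure and $\ell$ the length of an excursion. There is a constant $\mathrm m\ge0$ such that $\ind_{\{X_s=0\}}\dd s=\mathrm m\,\dd L_s$, and
\[
\bbE[\e^{-q\tau_t}]=\e^{-t\Phi(q)},\qquad \Phi(q)=\mathrm mq+\nn(1-\e^{-q\ell}).
\]
The function $\Phi$ is concave, and $\Phi(0+)=0$ by recurrence. With $Z_t=\zeta_{\tau_t}$, the pair $(\tau,Z)$ is a L\'evy process. Let $H$ be the ascending ladder height process of $Z$, possibly killed, and let
\[
\V(\dd x)=\int_0^\infty\bbP(H_t\in\dd x)\,\dd t,\qquad \V(z)=\V([0,z]),\qquad \V(z-)=\V([0,z)).
\]
Finally, $g_t$ is the supremum of the zeros of $X$ in $[0,t]$, and $e=e(q)$ is an exponential time of rate $q$, independent of $X$. We write $I_q=\zeta_e-\zeta_{g_e}$ for the contribution of the excursion in progress at time $e$.

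\subsection{Persistence probabilities}

\begin{assumption}\label{Apos}
The point $0$ is positive recurrent, that is, $\nn(\ell)<\infty$.
\end{assumption}

\begin{theorem}[{\cite[Thm.~2.1]{BBT}}]\label{thm:pos}
Under Assumption~\ref{Apos}, the following are equivalent for each $\rho\in(0,1)$:
\begin{enumerate}[label=(\roman*)]
\item $t^{-1}\int_0^t\bbP(\zeta_s\ge0)\,\dd s\to\rho$ as $t\to\infty$;
\item for every $z>0$, $\bbP(T_z>t)$ varies regularly with index $-\rho$ as $t\to\infty$.
\end{enumerate}
When they hold, there is a slowly varying function $\varsigma$ such that, for every $z>0$,
\[
\bbP(T_z>t)\sim\V(z-)\,\varsigma(t)\,t^{-\rho}\qquad\text{as }t\to\infty.
\]
\end{theorem}

\begin{assumption}\label{Anull}
The point $0$ is null recurrent. There are $\alpha\in(0,2]$, $\beta\in(0,1)$ and functions $a,b$, regularly varying at $0$ with indices $1/\alpha$ and $1/\beta$, such that
\[
\big(b(h)\tau_{t/h},\,a(h)Z_{t/h}\big)_{t\ge0}\longrightarrow(\tau^0_t,Z^0_t)_{t\ge0}\qquad\text{as }h\to0,
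\]
in law for the Skorokhod topology. The limit is a L\'evy process whose first coordinate is a (non-zero) $\beta$-stable subordinator. Moreover, with $b^{-1}$ an asymptotic inverse of $b$, the variable $a(b^{-1}(q))I_q$ converges in law as $q\to0$.
\end{assumption}

\begin{theorem}[{\cite[Thm.~2.4]{BBT}}]\label{thm:null}
Under Assumption~\ref{Anull}, if $\rho=\bbP(Z^0_1\ge0)$ lies in $(0,1)$, there is a slowly varying function $\varsigma$ such that, for every $z>0$,
\[
\bbP(T_z>t)\sim\V(z-)\,\varsigma(t)\,t^{-\beta\rho}\qquad\text{as }t\to\infty.
\]
\end{theorem}

\begin{remark}
The statements in \cite{BBT} have $\V(z)$ where we write $\V(z-)$. The two agree for all $z>0$ unless $Z$ is a compound Poisson process, see Remark~\ref{rem:atoms}. At a jump of $\V$, the left limit is needed, as the following example shows.

Let $X$ wait at $0$ for an exponential time, jump to $\pm J$ with a fair sign, where $J\ge1$, and return to $0$ at unit speed. Take $f(x)=\mathrm{sign}(x)\ind_{\{|x|\le1\}}$. Then $Z$ is a continuous-time simple random walk, so $\V(1)=2\V(1/2)$. Yet $T_1=T_{1/2}+1/2$, so these two times have equivalent tails. The example falls under Theorem~\ref{thm:pos} if $J=1$, and under Theorem~\ref{thm:null} if $\bbP(J>x)=x^{-\beta}$ for $x\ge1$.
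\end{remark}

\section{Ideas of the proof and further comments}

\subsection{Ideas of the proof: removing the clock}

Let $\xi_t=\sup_{[0,t]}\zeta$. Following \cite{BBT}, we cut the path at $g_e$ and set
\[
M_q=\xi_{g_e},\qquad D_q=\xi_{g_e}-\zeta_{g_e}.
\]
Since $\zeta$ is continuous, and monotone on each excursion interval,
\begin{equation}\label{eq:split}
\{T_z>e\}=\{\xi_e<z\}=\{M_q+(I_q-D_q)^+<z\}.
\end{equation}
The apparent obstacle is that $M_q$ is the supremum of $Z$ up to a time determined by $\tau$, which depends on $Z$. But $\tau$ enters the law of $(M_q,D_q)$ only through a weight $\e^{-q\tau_t}$, and this weight preserves the independence and stationarity of increments. So $(M_q,D_q)$ is the usual Wiener--Hopf pair of \emph{another real L\'evy process}, at an \emph{independent} exponential time.

The classical formulas then show that $\bbP(M_q<z)\sim\kappa(q)\V(z-)$, for an explicit function $\kappa$. We study $\kappa$ only through $q\kappa'(q)/\kappa(q)$. Differentiation cancels the singularity of the measure $\dd t/t$ in the Wiener--Hopf integrals, so their limits follow from dominated convergence.

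\subsection{Comparison with the literature}\label{sec:compare}

The exponential time, the decomposition \eqref{eq:split}, the function $\kappa$ and the Tauberian conclusion come from \cite{BBT}. Lemma~\ref{lem:exit} is the classical last-exit decomposition, see \cite{SVY} and \cite[Prop.~4.2]{BBT}; we include its proof. The simplifications are the following.
\begin{itemize}
\item The conclusion of Lemma~\ref{lem:tilt} is contained in \cite[Cor.~4.6]{BBT}. There it rests on Appendix~A of that paper, which builds a trivariate ladder process and treats separately the irregular, regular and compound Poisson cases. A limit in an auxiliary killing rate is then needed. Here all of this is replaced by one change of measure.
\item In the null recurrent case, \cite{BBT} needs a continuity theorem for Wiener--Hopf exponents and a uniform small-time estimate (Proposition~B.1 and Lemma~B.3 there). We need neither.
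\item In the positive recurrent case, we use neither the dual exponent nor the corresponding theorem for L\'evy processes. The equivalence comes from the relation $q\kappa'(q)/\kappa(q)=\bbP(\zeta_e\ge0)+o(1)$.
\end{itemize}
The devices themselves are standard. The change of measure is an Esscher transform, and logarithmic derivatives are used in the same way for the generalized arcsine laws \cite[Ch.~III and VI]{Ber}. For a L\'evy process, the upper bound in Proposition~\ref{prop:main} is classical, and lower bounds up to constants were obtained by another method in \cite{KMR}, also with the left-continuous renewal function.

\subsection{A related problem: uniformity in the level}

It is asked in \cite[\S3.3]{BBT} how far $z$ may vary with $t$. Our bounds are explicit in $z$, so they give an answer for large times with little extra work.

\begin{proposition}\label{prop:unif}
The conclusion of Theorem~\ref{thm:null} still holds for any $z=z(t)>0$ such that $a(b^{-1}(1/t))\,z(t)\to0$ as $t\to\infty$.
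\end{proposition}

\subsection{Organization of the rest of the paper}

Section~\ref{sec:tools} contains the part of the argument common to both theorems. They are deduced in Sections~\ref{sec:pos} and~\ref{sec:null}. Proposition~\ref{prop:unif}, which they do not use, is proved last. We do not revisit the applications to diffusions given in \cite[\S\S7--8]{BBT}.

\section{Path decomposition and change of measure}\label{sec:tools}

If $Z\equiv0$ then $\zeta\equiv0$, both conditions of Theorem~\ref{thm:pos} fail, and so does the hypothesis of Theorem~\ref{thm:null}. We therefore assume $Z\not\equiv0$.

\subsection{Preliminaries}\label{sec:prelim}

Besides the compensation formula of excursion theory \cite[Ch.~IV]{Ber}, we use four classical facts. In them, $Y$ is any real L\'evy process and $\overline Y_t=\sup_{[0,t]}Y$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{WH} \emph{Wiener--Hopf factorization} (\cite[Thm.~VI.5]{Ber}, \cite[\S45]{Sato}). If $T$ is an independent exponential time of rate $p$, then $\overline Y_T$ and $\overline Y_T-Y_T$ are independent, and
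\[
\log\bbE[\e^{-\lambda\overline Y_T}]=\int_0^\infty\e^{-pt}\,\bbE[\e^{-\lambda Y_t}-1;\,Y_t\ge0]\,\frac{\dd t}t,\qquad\lambda>0.
\]
\item\label{Fr} \emph{Fristedt's formula} \cite[Cor.~VI.10]{Ber}. For a constant $k>0$, fixed by the normalization of $H$,
\[
\int_{[0,\infty)}\e^{-\lambda x}\,\V(\dd x)=\frac1k\exp\Big(\int_0^\infty\bbE[\e^{-\lambda Z_t}-\e^{-t};\,Z_t\ge0]\,\frac{\dd t}t\Big)\in(0,\infty),\qquad\lambda>0.
\]
\item\label{LT} \emph{Long-time behavior} (\cite[Lem.~48.3]{Sato}, \cite[Prop.~VI.3 and Thm.~VI.12]{Ber}). Let $Y\not\equiv0$. Then $|Y_t|\to\infty$ in probability. Also, either $Y_t\to+\infty$ a.s., or $\inf_tY_t=-\infty$ a.s. In the second case $\overline Y_t-Y_t$, which has the law of $-\inf_{[0,t]}Y$, tends to $\infty$ in probability.
\item\label{Tau} \emph{Tauberian theorems} \cite[Thms.~1.7.1 and 1.7.2]{BGT}. Let $u\ge0$ be bounded and measurable, and let $\hat u(q)=\int_0^\infty q\e^{-qt}u(t)\,\dd t$. Then $t^{-1}\int_0^tu\to\rho$ as $t\to\infty$ if and only if $\hat u(q)\to\rho$ as $q\to0$. If $u$ is non-increasing and $\theta\in(0,1)$, then $u$ varies regularly at $\infty$ with index $-\theta$ if and only if $\hat u$ varies regularly at $0$ with index $\theta$. In that case $u(t)\sim\hat u(1/t)/\Gamma(1-\theta)$.
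\end{enumerate}

Let $S_t=\sup_{[0,t]}Z$ and $R_t=S_t-Z_t$. On each interval $[\tau_{t-},\tau_t]$, the path of $\zeta$ moves monotonically from $Z_{t-}$ to $Z_t$. Hence $\xi_{\tau_t}=S_t$ and $\xi_{\tau_{t-}}=S_{t-}$.

We set $\tau^q_t=q\tau_{t/\Phi(q)}$, and write $Z^q_t,S^q_t,R^q_t$ for the values of $Z,S,R$ at time $t/\Phi(q)$. Since $\Phi$ is concave,
\begin{equation}\label{eq:dom}
\bbE[\e^{-\tau^q_t}]=\e^{-t},\qquad \frac1t\,\bbE[\tau^q_t\e^{-\tau^q_t}]=\frac{q\Phi'(q)}{\Phi(q)}\,\e^{-t}\le\e^{-t}.
\end{equation}

\subsection{Cutting the path at the last zero}

For an excursion $\varepsilon$ and $u\le\ell$, write $\f_u=\int_0^uf(\varepsilon_r)\,\dd r$.

\begin{lemma}\label{lem:exit}
The variable $I_q$ is independent of $(M_q,D_q)$. For measurable $F\ge0$ and $A>0$,
\begin{gather}
\bbE[F(M_q,D_q)]=\Phi(q)\int_0^\infty\bbE[\e^{-q\tau_t}F(S_t,R_t)]\,\dd t=\int_0^\infty\bbE[\e^{-\tau^q_t}F(S^q_t,R^q_t)]\,\dd t,\label{eq:MD}\\
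\bbP(|I_q|>A)\le\frac q{\Phi(q)}\,\nn(\ell;\,|\f_\ell|>A).\label{eq:I}
\end{gather}
\end{lemma}

\begin{proof}
For measurable $F,G\ge0$,
\[
\bbE[F(M_q,D_q)G(I_q)]=\bbE\int_0^\infty q\e^{-qs}F(\xi_{g_s},\xi_{g_s}-\zeta_{g_s})\,G(\zeta_s-\zeta_{g_s})\,\dd s.
\]
Let $W_t=\e^{-q\tau_t}F(S_t,R_t)$. Define $W^-_t$ in the same way from the left limits of $\tau,S,R$; this process is predictable and equals $W_t$ for all but countably many $t$.

On the zero set of $X$ we have $g_s=s$ and $\dd s=\mathrm m\,\dd L_s$, so this set contributes $q\,\mathrm mG(0)\int_0^\infty W_t\,\dd t$ to the integral. The excursion on $(\tau_{t-},\tau_t)$ contributes $qW^-_t\int_0^\ell\e^{-qu}G(\f_u)\,\dd u$. Summing over excursions with the compensation formula gives
\[
\bbE[F(M_q,D_q)G(I_q)]=\Big(\Phi(q)\int_0^\infty\bbE[W_t]\,\dd t\Big)\cdot\frac q{\Phi(q)}\Big(\mathrm mG(0)+\nn\Big(\int_0^\ell\e^{-qu}G(\f_u)\,\dd u\Big)\Big).
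\]
The first factor is $1$ when $F=1$, and the second is $1$ when $G=1$. This gives the independence and \eqref{eq:MD}. It also gives \eqref{eq:I}, because $|\f_u|\le|\f_\ell|$.
\end{proof}

\subsection{Change of measure}

\begin{lemma}\label{lem:tilt}
The variables $M_q$ and $D_q$ are independent, and for $\lambda>0$,
\begin{equation}\label{eq:M}
\log\bbE[\e^{-\lambda M_q}]=\int_0^\infty\bbE[\e^{-q\tau_t}(\e^{-\lambda Z_t}-1);\,Z_t\ge0]\,\frac{\dd t}t.
\end{equation}
\end{lemma}

\begin{proof}
Fix $q$, and weight $\bbP$ by the density $\e^{t\Phi(q)-q\tau_t}$. Along any subdivision of $[0,t]$, this density is a product of mean-one functions of the successive increments of $(\tau,Z)$. So the increments of $Z$ on $[0,t]$ remain independent. An increment over a time $s$ now has law $\e^{s\Phi(q)}\bbE[\e^{-q\tau_s};Z_s\in\cdot\,]$, whatever $t$ is. Hence there is a real L\'evy process $Y$ such that, for all $t$ and all measurable $F\ge0$,
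\[
\bbE[\e^{-q\tau_t}F(S_t,R_t)]=\e^{-t\Phi(q)}\,\bbE[F(\overline Y_t,\overline Y_t-Y_t)].
\]
By \eqref{eq:MD}, $(M_q,D_q)$ has the law of $(\overline Y_T,\overline Y_T-Y_T)$, with $T$ an independent exponential time of rate $\Phi(q)$. Both claims now follow from \ref{WH}.
\end{proof}

\subsection{Consequences for the persistence probability}

Define a function $\kappa$ on $(0,\infty)$ and measures $\nu_q$ on $[0,\infty)$ by
\[
\kappa(q)=k\exp\Big(\int_0^\infty\bbE[\e^{-t}-\e^{-q\tau_t};\,Z_t\ge0]\,\frac{\dd t}t\Big),\qquad
\nu_q(\dd x)=\int_0^\infty\bbE[1-\e^{-q\tau_t};\,Z_t\in\dd x]\,\frac{\dd t}t.
\]
The first integral converges absolutely, since $\bbE|\e^{-t}-\e^{-q\tau_t}|$ is at most $t(1+\Phi(q))$ and at most $\e^{-t}+\e^{-t\Phi(q)}$.

\begin{proposition}\label{prop:main}
For all $q,z>0$,
\begin{equation}\label{eq:main}
\e^{-\nu_q([0,z))}\,\bbP(I_q\le D_q)\ \le\ \frac{\bbP(T_z>e)}{\kappa(q)\V(z-)}\ \le\ \bbP(I_q<D_q+z).
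\end{equation}
Moreover, for fixed $z$, $\nu_q([0,z))\to0$ as $q\to0$.
\end{proposition}

\begin{proof}
Integrate the identity
\[
(\e^{-t}-\e^{-q\tau_t})+(\e^{-\lambda Z_t}-\e^{-t})=\e^{-q\tau_t}(\e^{-\lambda Z_t}-1)+(1-\e^{-q\tau_t})\e^{-\lambda Z_t}
\]
against $\ind_{\{Z_t\ge0\}}\,\dd\bbP\,\dd t/t$, and take exponentials. By \ref{Fr} and \eqref{eq:M},
\[
\kappa(q)\int\e^{-\lambda x}\,\V(\dd x)=\bbE[\e^{-\lambda M_q}]\,\exp\Big(\int\e^{-\lambda x}\,\nu_q(\dd x)\Big).
\]
In particular $\nu_q([0,z))$ is finite. It therefore tends to $0$ with $q$, since $1-\e^{-q\tau_t}$ decreases to $0$. By uniqueness of Laplace transforms,
\begin{equation}\label{eq:conv}
\kappa(q)\,\V=\bbP(M_q\in\cdot\,)*\sum_{n\ge0}\frac{\nu_q^{*n}}{n!}.
\end{equation}
The term $n=0$ of the sum is $\delta_0$. For measures on $[0,\infty)$, the mass that a convolution gives to $[0,z)$ is at most the product of the masses that its factors give to $[0,z)$. Hence
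\[
\bbP(M_q<z)\le\kappa(q)\V(z-)\le\e^{\nu_q([0,z))}\,\bbP(M_q<z).
\]
These quantities are positive, because $\zeta$ is continuous and starts from $0$. Finally, $M_q$, $D_q$ and $I_q$ are independent by Lemmas~\ref{lem:exit} and~\ref{lem:tilt}, so \eqref{eq:split} gives
\[
\bbP(M_q<z)\,\bbP(I_q\le D_q)\le\bbP(T_z>e)\le\bbP(M_q<z)\,\bbP(I_q<D_q+z).
\]
The last two displays yield \eqref{eq:main}.
\end{proof}

We can differentiate $\log\kappa$ under the integral sign, since $t^{-1}\bbE[\tau_t\e^{-q\tau_t}]=\Phi'(q)\e^{-t\Phi(q)}$ is integrable in $t$ and decreasing in $q$. After replacing $t$ by $t/\Phi(q)$, we get
\begin{equation}\label{eq:theta}
\vartheta(q):=\frac{q\kappa'(q)}{\kappa(q)}=\int_0^\infty\bbE[\tau^q_t\e^{-\tau^q_t};\,Z^q_t\ge0]\,\frac{\dd t}t.
\end{equation}

\begin{lemma}\label{lem:rv}
The function $\kappa$ varies regularly at $0$ with index $\theta$ if and only if $\vartheta(q)\to\theta$ as $q\to0$.
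\end{lemma}

\begin{proof}
For $c>0$, let $\psi_q(c)=\log(\kappa(cq)/\kappa(q))=\int_1^c\vartheta(uq)\,\dd u/u$. If $\vartheta(q)\to\theta$, then $\psi_q(c)\to\theta\log c$. Conversely, each $\psi_q$ is concave, by the definition of $\kappa$. So if $\psi_q(c)\to\theta\log c$ for all $c$, the derivatives $\psi_q'(1)=\vartheta(q)$ tend to $\theta$.
\end{proof}

\section{The positive recurrent case: proof of Theorem~\ref{thm:pos}}\label{sec:pos}

Here $\bbE[\tau_1]=\mathrm m+\nn(\ell)$ is finite, and $\Phi(q)\sim q\,\bbE[\tau_1]$ as $q\to0$. So $\tau^q_t\to t$ a.s., by the law of large numbers, and $(I_q)_{q\le1}$ is tight, by \eqref{eq:I}. All limits of integrals below are justified by \eqref{eq:dom}.

\medskip\noindent
\textit{Step 1: condition (i) and the function $\kappa$.}
Recall that $\zeta_{g_e}=M_q-D_q$. By \eqref{eq:MD} and \ref{LT}, for every $A>0$,
\[
\bbP(|\zeta_{g_e}|\le A)=\int_0^\infty\bbE[\e^{-\tau^q_t};\,|Z^q_t|\le A]\,\dd t\longrightarrow0.
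\]
Since $I_q$ is tight, $\zeta_e=\zeta_{g_e}+I_q$ has the sign of $\zeta_{g_e}$ with probability tending to $1$. Thus, by \eqref{eq:MD} again,
\[
\bbP(\zeta_e\ge0)=\int_0^\infty\bbE[\e^{-\tau^q_t};\,Z^q_t\ge0]\,\dd t+o(1).
\]
In this integral and in \eqref{eq:theta}, replacing $\tau^q_t$ by $t$ costs $o(1)$, because $\e^{-r}$ and $r\e^{-r}$ are bounded and continuous on $[0,\infty)$. Therefore
\begin{equation}\label{eq:spitzer}
\bbP(\zeta_e\ge0)=\int_0^\infty\e^{-t}\,\bbP(Z^q_t\ge0)\,\dd t+o(1)=\vartheta(q)+o(1).
\end{equation}
By \ref{Tau} and Lemma~\ref{lem:rv}, (i) holds if and only if $\kappa$ varies regularly at $0$ with index $\rho$.

\medskip\noindent
\textit{Step 2: conclusion.}
Suppose first that $Z_t\to+\infty$ a.s. Then \eqref{eq:spitzer} gives $\vartheta(q)\to1$, so $\kappa$ has index $1$ and (i) fails. By \eqref{eq:main}, $\bbP(T_z>e)\le\kappa(q)\V(z-)$, so $\bbP(T_z>e)$ cannot vary regularly with index $\rho<1$. By \ref{Tau}, (ii) fails too.

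Otherwise, $R_t\to\infty$ in probability by \ref{LT}. So $D_q\to\infty$ in probability, by \eqref{eq:MD}. Since $I_q$ is tight, both bounds in \eqref{eq:main} tend to $1$, that is,
\[
\bbP(T_z>e)\sim\V(z-)\,\kappa(q)\qquad\text{for every }z>0.
\]
By \ref{Tau}, (ii) holds if and only if $\kappa$ varies regularly with index $\rho$, which by Step~1 is (i). In that case \ref{Tau} also gives the stated asymptotics, with $\varsigma(t)=t^\rho\kappa(1/t)/\Gamma(1-\rho)$.\qed

\section{The null recurrent case: proof of Theorem~\ref{thm:null}}\label{sec:null}

\subsection{Scaling limit}

By Assumption~\ref{Anull}, $\Phi(b(h))/h=-\log\bbE[\e^{-b(h)\tau_{1/h}}]$ tends to $-\log\bbE[\e^{-\tau^0_1}]\in(0,\infty)$. Multiplying $b$ by a constant preserves the assumption, so we may take this limit to be $1$. Then $\Phi(q)\sim b^{-1}(q)$ and $b(\Phi(q))\sim q$. Set $a_q=a(\Phi(q))$, which tends to $0$ with $q$. The assumption now says that, in law as $q\to0$,
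\begin{equation}\label{eq:cv}
(\tau^q,a_qZ^q)\longrightarrow(\tau^0,Z^0),\qquad a_qI_q\longrightarrow I^0,
\end{equation}
for some real random variable $I^0$.

Let $R^0_t=\sup_{[0,t]}Z^0-Z^0_t$. A L\'evy process is a.s.\ continuous at any fixed time. So \eqref{eq:cv} implies that, for each $t$, $(\tau^q_t,a_qZ^q_t,a_qR^q_t)$ converges in law to $(\tau^0_t,Z^0_t,R^0_t)$. By the regular variation of $a$ and $b$,
\begin{equation}\label{eq:scal}
(\tau^0_t,Z^0_t,R^0_t)\overset{d}=(t^{1/\beta}\tau^0_1,\,t^{1/\alpha}Z^0_1,\,t^{1/\alpha}R^0_1).
\end{equation}
Since $\rho<1$, the process $Z^0$ is not zero and does not tend to $+\infty$. By \ref{LT}, $\bbP(Z^0_t=0)$ and $\bbP(R^0_t=0)$ tend to $0$ as $t\to\infty$. By \eqref{eq:scal} they do not depend on $t>0$, so both are zero.

\subsection{Conclusion of the proof}

\noindent
\textit{Step 1: the exponent.}
The function $(r,x)\mapsto r\e^{-r}\ind_{\{x\ge0\}}$ is bounded, and a.s.\ continuous at $(\tau^0_t,Z^0_t)$. By \eqref{eq:dom} we may pass to the limit in \eqref{eq:theta}. Then \eqref{eq:scal} and Fubini's theorem give
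\[
\vartheta(q)\longrightarrow\int_0^\infty\bbE[\tau^0_t\e^{-\tau^0_t};\,Z^0_t\ge0]\,\frac{\dd t}t
=\bbE\Big[\ind_{\{Z^0_1\ge0\}}\int_0^\infty t^{1/\beta}\tau^0_1\,\e^{-t^{1/\beta}\tau^0_1}\,\frac{\dd t}t\Big]=\beta\rho.
\]
Indeed $\tau^0_1>0$ a.s., and the substitution $u=t^{1/\beta}\tau^0_1$ shows that the inner integral equals $\beta$. By Lemma~\ref{lem:rv}, $\kappa$ varies regularly at $0$ with index $\beta\rho$.

\medskip\noindent
\textit{Step 2: the last excursion.}
By \eqref{eq:MD} and \eqref{eq:dom}, $a_qD_q$ converges in law to a variable $D^0$ with distribution
\[
\bbP(D^0\in\cdot\,)=\int_0^\infty\bbE[\e^{-\tau^0_t};\,R^0_t\in\cdot\,]\,\dd t.
\]
Recall that $R^0_1>0$ a.s. For each $x\ge0$, the probability $\bbP(R^0_t=x)=\bbP(R^0_1=xt^{-1/\alpha})$ therefore vanishes for all but countably many $t$, while $\bbP(R^0_t>x)>0$ for all large $t$. So $D^0$ has no atom and is unbounded above.

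Take $D^0$ independent of $I^0$. Then $D^0-I^0$ has no atom, and $c_1:=\bbP(I^0<D^0)$ is positive. Since $D_q$ and $I_q$ are independent, $a_q(D_q-I_q)$ converges in law to $D^0-I^0$. As $a_qz\to0$, we obtain
\begin{equation}\label{eq:c1}
\bbP(I_q\le D_q)\to c_1,\qquad\bbP(I_q<D_q+z)\to c_1.
\end{equation}
Proposition~\ref{prop:main} now gives $\bbP(T_z>e)\sim c_1\V(z-)\kappa(q)$. By Step~1 and \ref{Tau}, the theorem holds with $\varsigma(t)=c_1t^{\beta\rho}\kappa(1/t)/\Gamma(1-\beta\rho)$.\qed

\subsection{Moving levels: proof of Proposition~\ref{prop:unif}}

Write $\theta=\beta\rho$, fix $\lambda>0$ and take $q=\lambda/t$. Then $a_qz\to0$, so \eqref{eq:c1} still holds. By \eqref{eq:dom},
\[
\nu_q([0,z))\le\int_0^\infty\min\big\{s,\ \bbP(0\le a_qZ^q_s<a_qz)\big\}\,\frac{\dd s}s.
\]
The integrand tends to $0$ for each $s$, since $\bbP(Z^0_s=0)=0$. To dominate it, let $Q(U)=\sup_x\bbP(x\le U\le x+1)$. Adding an independent variable to $U$ does not increase $Q(U)$. The Kolmogorov--Rogozin inequality \cite[Ch.~III]{Pet} states that $Q(U_1+\dots+U_n)\le C(n(1-Q(U_1)))^{-1/2}$ for i.i.d.\ variables $U_i$, with $C$ absolute. The non-degenerate stable variable $Z^0_1$ has a density and unbounded support, so $Q(a_qZ^q_1)\to Q(Z^0_1)<1$. For large $t$, the probability in the integral is thus at most $C'\lfloor s\rfloor^{-1/2}$ for all $s\ge1$. Hence $\nu_q([0,z))\to0$.

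Set $u_t(s)=\bbP(T_z>st)/(c_1\V(z-)\kappa(1/t))$. By \eqref{eq:main} and the regular variation of $\kappa$, we have $\int_0^\infty\e^{-\lambda s}u_t(s)\,\dd s\to\lambda^{\theta-1}$ for every $\lambda>0$. The continuity theorem for Laplace transforms \cite[XIII.1]{Fel} gives $\int_0^xu_t\to x^{1-\theta}/\Gamma(2-\theta)$ for all $x>0$. Each $u_t$ is non-increasing, so $u_t(1)\to1/\Gamma(1-\theta)$, which is the claim.\qed

\end{document}
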